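\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\bew}{\begin{IEEEproof}}
\newcommand{\eb}{\end{IEEEproof}}

\begin{document}

\title{An extremal unimodular Eisenstein lattice has rank at most $83$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hermitian unimodular lattice of rank $n$ over the Eisenstein integers has
minimum at most $\lfloor n/6\rfloor+1$ and is called extremal if equality
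holds. We attach to such a lattice a shadow, a power series with nonnegative
coefficients, and deduce that extremal lattices have rank at most $83$.
Among the ranks $6m$ only $6$ and possibly $30$ occur, among the ranks $6m+1$
only $1$ and $13$. In every rank the minimum is at most
$2\lfloor 2n/25\rfloor+2$. As a consequence we bound the fixed space of an
automorphism of order $3$ of an extremal even unimodular lattice.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\OO=\Z[\omega]$, where $\omega$ is a primitive third
root of unity, and let $K=\Q(\omega)$. An {\em Eisenstein lattice} of rank $n$
is a free $\OO$-module $L$ of rank $n$ with a positive definite Hermitian form
$h:L\times L\to K$, linear in the first argument. It is {\em unimodular} if it
equals its dual $L^*:=\{v\in K\otimes L\mid h(v,L)\subseteq\OO\}$. Its
{\em minimum} is $\min(L):=\min\{h(v,v)\mid 0\neq v\in L\}$. Sloane
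\cite{Sloane} used modular forms to prove that a unimodular $L$ satisfies
\begin{equation}\label{sloane}
\min(L)\leq \lfloor n/6\rfloor+1 ,
\end{equation}
and $L$ is called {\em extremal} in the case of equality. With the trace form
$h+\overline{h}$, such a lattice is an extremal $3$-modular lattice of
dimension $2n$ in the sense of \cite{Queb}. The best known example is the
Coxeter--Todd lattice $K_{12}$ of rank $6$ and minimum $2$.

The first question about extremal codes and lattices is whether they exist.
Feulner and Nebe \cite{FN} approach it for the binary $[72,36,16]$ code: they
split the code along a group of odd order into components, among them
Hermitian self-dual codes, and enumerate these. That program is now nearly
complete. By \cite{BK} the code has at most two automorphisms, and that paper
reports an announcement by Tomar that the group is trivial. The existence of
the code remains open, and we do not decide it. We turn instead to the
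parallel program for lattices \cite{Nebe}. There the Hermitian component of an
automorphism of order $3$ is an Eisenstein lattice, and enumeration has reached
only rank $15$. We show that the existence question for these components can
be answered without enumeration in all but a short list of ranks.

\begin{theorem}\label{main}
An extremal unimodular Eisenstein lattice has rank at most $83$. More
precisely, its rank is one of
$$\begin{array}{c}
1\mbox{--}6,\ \ 8\mbox{--}11,\ \ 13\mbox{--}17,\ \ 20\mbox{--}23,\ \
27\mbox{--}30,\ \ 32\mbox{--}35,\\
41,\ \ 44\mbox{--}47,\ \ 56\mbox{--}59,\ \ 70,\ \ 71,\ \ 83 .
\end{array}$$
\end{theorem}

We do not claim that all of these ranks occur. The same method lowers the
slope of the bound \eqref{sloane}.

\begin{theorem}\label{bound}
Every unimodular Eisenstein lattice $L$ of rank $n$ satisfies
$\min(L)\leq 2\lfloor 2n/25\rfloor+2$.
\end{theorem}

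Throughout we write $n=6m+r$ with $0\leq r\leq5$. The coefficient of $q^k$ in
a series $f$ is $[q^k]f$, the nontrivial character modulo $3$ is $\chi$, and
$\ii=\sqrt{-1}$.

The following was known. The classifications of Feit \cite{Feit} and of
Abdukhalikov and Scharlau (see \cite{AS}) show that for $n\leq15$ an extremal
lattice exists if and only if $n\neq7,12$. Bachoc \cite{Bachoc} constructed
one of rank $20$. For large ranks the standard tool is the nonnegativity of
the Fourier coefficients of the theta series \cite{MOS}. In this way Rains
\cite{Rains} proved an asymptotic bound for all even $3$-modular lattices,
which here reads $\limsup\min(L)/n\leq0.16437\ldots$. It shows that extremal
lattices occur in finitely many ranks, but gives no explicit list. Rank $18$,
which Theorem \ref{main} excludes, is the Hermitian unimodular case of the
existence problem for an extremal $3$-modular lattice of dimension $36$.

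Our starting point is an idea of Kalra and Prakash \cite{KP}. They observed
that certain values of the weight enumerator of a Hermitian self-dual code over
$\F_4$ are quantum mechanical probabilities, and so excluded extremal codes of
length divisible by $12$. For lattices we replace their stabilizer state by the
theta function of the abelian variety $(L\otimes\R)/L$. The squared norms of its
homogeneous parts then play the role of the shadow of Conway and Sloane
\cite{CS}. The formula behind this is a case of the classical factorization of
theta series, which Rodriguez Villegas and Zagier \cite{RVZ} used for binary
forms.

Section \ref{setup} constructs the shadow and derives sign conditions from it.
Section \ref{sign} shows when they fail and proves Theorem \ref{bound}. Two
further obstructions concern the ranks $6m+1$ (Theorem \ref{rank1}) and $6m$
(Theorem \ref{norm}). Theorem \ref{main} is assembled in Section \ref{rest} and
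applied to automorphisms in Section \ref{auto}. The only computation needed is
the evaluation of one integer recursion for at most $27$ steps at a time.

\section{The general setup.}\label{setup}

In this section $L$ is any unimodular Eisenstein lattice of rank $n$.

\subsection{Theta series.}

Put $q=e^{2\pi\ii\tau}$ and $\Theta_L(\tau):=\sum_{v\in L}q^{h(v,v)}$. Let
\begin{align*}
a&:=\Theta_{\OO}=1+\sum_{l\geq1}a_lq^l,\qquad a_l=6\sum_{d\mid l}\chi(d),\\
\Delta&:=q\prod_{l\geq1}(1-q^l)^6(1-q^{3l})^6,\qquad t:=\Delta/a^6 .
\end{align*}
The forms $a$ and $\Delta$ have weights $1$ and $6$ for $\Gamma_1(3)$. The only
zeros of $\Delta$ are simple zeros at the two cusps. By \cite{Sloane} there are
integers $c_i=c_i(L)$ with
\begin{equation}\label{gleason}
\Theta_L=\sum_{i=0}^m c_i\,a^{n-6i}\Delta^i .
\end{equation}
For instance $\Theta_{K_{12}}=a^6-36\Delta$.

If $\min(L)>i$, then $\Theta_L=1+O(q^{i+1})$, so $c_i(L)$ is the coefficient of
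$t^i$ in the expansion of $a^{-n}$ in powers of $t$. We call this coefficient
$c_i(n)$. With $a'=da/dq$, Lagrange inversion gives for $i\geq1$
\begin{equation}\label{lagrange}
\begin{aligned}
c_i(n)&=-\frac{n}{i}\,[q^{i-1}]\,(a'\,Q_{i,n-6i}),\\
Q_{i,\rho}&:=(q/\Delta)^i\,a^{-\rho-1}.
\end{aligned}
\end{equation}

\subsection{The shadow.}

Let $V:=L\otimes_{\Z}\R\cong\C^n$, $H:=\frac{2}{\sqrt3}h$ and $|z|^2:=H(z,z)$.
Let $dz$ be the Lebesgue measure of this Euclidean space. If
$h(v,v')=\alpha+\beta\omega$, then $\im H(v,v')=\beta$ and
$h(v,v')+h(v',v)=2\alpha-\beta$. So $\im H$ is an integral alternating form on
$L$. It is unimodular because $L=L^*$, and hence $V/L$ has volume $1$. Moreover
$\varepsilon(v):=(-1)^{h(v,v)}$ satisfies
$$\varepsilon(v+v')=\varepsilon(v)\varepsilon(v')(-1)^{\im H(v,v')} .$$
Therefore
$$(T_vf)(z):=\varepsilon(v)\,e^{\pi H(z,v)-\pi|v|^2/2}f(z-v)$$
defines an action of $L$ on the entire functions on $V$. The invariant
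functions are the sections of the line bundle on $V/L$ with Appell--Humbert
data $(H,\varepsilon)$. As $\im H$ is unimodular, they form a space of
dimension one \cite[\S\S2--3]{Mumford}. Let $\vartheta$ be a generator with
$\int_{V/L}|\vartheta(z)|^2e^{-\pi|z|^2}dz=1$.

\begin{lemma}\label{kernel}
For all $z\in V$
$$|\vartheta(z)|^2=e^{\pi|z|^2}\sum_{v\in L}\varepsilon(v)\,
e^{-\pi|v|^2/2+2\pi\ii\im H(z,v)} .$$
\end{lemma}

\bew
For $y\in V$ let $k_y(z):=e^{\pi H(z,y)}$. The series $\sum_vT_vk_y$ converges
locally uniformly and is invariant, so it equals $\lambda\vartheta$ for some
$\lambda\in\C$. Replacing $f$ and $g$ by $T_vf$ and $T_vg$ translates the
function $f\overline{g}e^{-\pi|z|^2}$ by $v$. So we may unfold:
\begin{align*}
\overline{\lambda}&=\int_{V/L}\vartheta\,\overline{\textstyle\sum_vT_vk_y}\,
e^{-\pi|z|^2}dz\\
&=\int_V\vartheta(z)\,e^{\pi H(y,z)-\pi|z|^2}dz=\vartheta(y).
\end{align*}
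The integrals converge absolutely since $|\vartheta|e^{-\pi|z|^2/2}$ is
bounded, and the last step is the reproducing property of the Gaussian kernel.
Now evaluate $\sum_vT_vk_y=\overline{\vartheta(y)}\vartheta$ at $y$.
\eb

\begin{definition}
Write $\vartheta=\sum_{j\geq0}\vartheta_j$ with $\vartheta_j$ homogeneous of
degree $j$. The {\em shadow} of $L$ is
$$S_L(w):=\sum_{j\geq0}s_jw^j,\quad
s_j:=\int_V|\vartheta_j(z)|^2e^{-\pi|z|^2}dz\geq0 .$$
\end{definition}

The shadow is determined by the theta series. Put
$$\tau(w):=\frac12+\frac{\ii}{2\sqrt3}\cdot\frac{1+w}{1-w}.$$

\begin{lemma}\label{shadow}
Let either $f=1$ and $d=0$, or let $f$ be a harmonic quadratic form on the real
space $V$ with $f(\zeta z)=f(z)$ for all $|\zeta|=1$, and $d=1$. Put
$\Theta_{L,f}:=\sum_vf(v)q^{h(v,v)}$. Then for $0\leq w<1$
$$\sum_{j}w^j\!\int_V|\vartheta_j|^2fe^{-\pi|z|^2}dz=
\frac{(-w)^d\,\Theta_{L,f}(\tau(w))}{(1-w)^{n+2d}} .$$
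In partic, $S_L(w)=(1-w)^{-n}\Theta_L(\tau(w))$.
\end{lemma}

\bew
By Parseval's formula on the circles $\{\zeta z\mid|\zeta|=1\}$ the left side is
$\int_V|\vartheta(\sqrt w z)|^2f(z)e^{-\pi|z|^2}dz$. Insert Lemma \ref{kernel}
and integrate termwise, which is allowed since $w<1$. Hecke's formula for the
Fourier transform of a harmonic polynomial times a Gaussian shows that $v$
contributes
$$\frac{(-w)^df(v)}{(1-w)^{n+2d}}\;\varepsilon(v)
\exp\Big(-\frac{\pi|v|^2}{2}\cdot\frac{1+w}{1-w}\Big).$$
The product of the last two factors is $q^{h(v,v)}$ at $\tau=\tau(w)$.
\eb

\subsection{Sign conditions.}

We expand \eqref{gleason} at the point $\tau(0)$. Let
$$F_1:={}_2F_1(\tfrac16,\tfrac16;\tfrac56;-u),\quad
F_2:={}_2F_1(\tfrac13,\tfrac13;\tfrac76;-u),$$
and $G_j:=F_1^{-n-j}F_2^{\,j}\in\Q[[u]]$.

\begin{lemma}\label{expansion}
There are real numbers $\lambda_k\geq0$ such that
$$\sum_{i=0}^m(-1)^ic_i\,(108u)^{m-i}=\sum_{k\geq0}\lambda_ku^kG_{r+6k}(u).$$
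Each $\lambda_k$ is the product of $s_{r+6k}$ with a positive constant that
depends only on $n$ and $k$.
\end{lemma}

\bew
Define
$$A:=\frac{a(\tau(w))}{1-w},\qquad D:=-\frac{\Delta(\tau(w))}{(1-w)^6}.$$
Then $D(0)>0$, since $q$ is negative at $\tau(0)$. By \eqref{gleason} and Lemma
\ref{shadow}
\begin{equation}\label{SAD}
S_L=\sum_{i=0}^m(-1)^ic_iA^{n-6i}D^i .
\end{equation}
For any $L$ the function $\vartheta(-\omega z)$ is invariant, hence a multiple
of $\vartheta$. So the degrees $j$ with $s_j\neq0$ lie in one class modulo $6$.
For $L=\OO$ the function $\vartheta$ has a single zero on $\C/\OO$, which is
simple. This zero is fixed by $-\omega$ and so it is $0$. Thus $A=S_{\OO}$ is
$w$ times a series in $w^6$ with positive constant term. Next,
$S_{K_{12}}=A^6+36D$ does not vanish at $0$, so $D$ is a series in $w^6$. It
follows that
$$u:=\frac{A^6}{108D}=-\frac{1}{108\,t(\tau(w))}$$
is a series $\kappa w^6+\ldots$ in $w^6$ with $\kappa>0$, and that only the
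degrees $j=r+6k$ occur in $S_L$.

The cubic identity of \cite{BB}, combined with Gauss's quadratic
transformation, reads $a={}_2F_1(\frac16,\frac13;1;108t)$. Under
$\tau\mapsto\tau/(3\tau+1)$ the function $t$ is invariant and $a$ becomes
$(3\tau+1)a$. So $a$ and $\tau a$ both solve this hypergeometric differential
equation in the variable $108t=-1/u$. Since $1/(1-w)$ and $w/(1-w)$ are affine
functions of $\tau(w)$, also $A$ and $wA$ are solutions. For small $w>0$ they
are $u^{1/6}$ and $u^{1/3}$ times power series in $u$, so they are the two local
solutions at infinity:
$$A=\alpha u^{1/6}F_1,\qquad wA=\beta u^{1/3}F_2\qquad(\alpha,\beta>0).$$
Hence $w=(\beta/\alpha)u^{1/6}F_2/F_1$ and $D=\alpha^6F_1^6/108$. So $A^rD^m$ is
a positive multiple of $u^{r/6}F_1^n$. Dividing \eqref{SAD} by $A^rD^m$ gives
the claim.
\eb

\begin{cor}\label{top}
\begin{itemize}
\item[(a)] $(-1)^mc_m=\lambda_0\geq0$.
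\item[(b)] If $m$ is odd, then $3780\,c_{m-1}\geq(7m-r)|c_m|\geq0$.
\end{itemize}
\end{cor}

\bew
We have $F_1=1-\frac{1}{30}u+\ldots$ and $F_2=1-\frac{2}{21}u+\ldots$, so
$G_r=1+\frac{7m-r}{35}u+\ldots$. Compare the coefficients of $1$ and $u$ in
Lemma \ref{expansion}.
\eb

For Theorem \ref{bound} we need more of the coefficients.

\begin{lemma}\label{alternate}
If $0\leq m-i<n/150$, then $(-1)^ic_i\geq0$.
\end{lemma}

\bew
Let $\nu:=m-i$. By Corollary \ref{top} we may assume $\nu\geq1$. Note that
$n\geq150\nu+r$. By Lemma \ref{expansion} it suffices to show, for
$0\leq k\leq\nu$ and $j=r+6k$, that the coefficients $g_0,\ldots,g_{\nu-k}$ of
$G_j$ are nonnegative.

Let $F=\sum f_lx^l$ be one of $F_1,F_2$, written in the variable $x=-u$. Then
$$\frac{f_{l+1}}{f_l}=\frac{(l+b)^2}{(l+1)(l+2b+\frac12)},\qquad
b=\tfrac16\mbox{ or }\tfrac13 .$$
This ratio increases with $l$. By Kaluza's theorem \cite{Kaluza} the series
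$1-1/F$ therefore has nonnegative coefficients, and so does $\log F$. The
identity $xF'=F\cdot x(\log F)'$ then bounds the $l$-th coefficient of
$x(\log F)'$ by $lf_l$, which decreases for $l\geq1$. Denote these coefficients
by $\alpha_l$ for $F_1$ and by $\beta_l$ for $F_2$. We obtain
$\alpha_1=\frac1{30}$, $\beta_1=\frac2{21}$ and
$$0\leq\alpha_l\leq\tfrac1{40},\qquad0\leq\beta_l\leq\tfrac2{25}\qquad(l\geq2).$$
Logarithmic differentiation of $G_j$ gives
$$p\,g_p=\sum_{l=1}^p(-1)^{l-1}\big((n+j)\alpha_l-j\beta_l\big)g_{p-l}.$$
We show by induction that $g_p\geq2g_{p-1}$ for $1\leq p\leq\nu-k$. By the
induction hypothesis $0\leq g_{p-l}\leq2^{1-l}g_{p-1}$. Treating even $l$ and
odd $l\geq3$ separately, we find
\begin{align*}
\frac{p\,g_p}{g_{p-1}}&\geq\frac{n+j}{30}-\frac{2j}{21}
-\frac23\cdot\frac{n+j}{40}-\frac13\cdot\frac{2j}{25}\\
&\geq\frac{n}{60}-\frac{j}{9}.
\end{align*}
This is at least $2p$, because
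$2p+\frac j9\leq2\nu+\frac r9\leq\frac{150\nu+r}{60}$.
\eb

\section{The sign of $c_i(n)$.}\label{sign}

We now show that $c_i(n)<0$ if $n$ is not much larger than $6i$. For even $i$
this conflicts with the conditions just obtained. The series $a$, $a'$ and
$q/\Delta$ have nonnegative coefficients and positive constant terms, so
\eqref{lagrange} has the following consequence.

\begin{rem}\label{monotone}{\rm
If the coefficients of $Q_{i,\rho}$ are positive up to $q^N$, then so are those
of $Q_{i',\rho'}$ for $i'\geq i$ and $\rho'\leq\rho$. If also $i'\leq N+1$ and
$\rho'\geq0$, then $c_{i'}(6i'+\rho')<0$.}
\end{rem}

\subsection{A recursion.}

The function $a\,qt'/t=a\,q\Delta'/\Delta-6qa'$ is a modular form of weight $3$
for $\Gamma_1(3)$. This space is spanned by two Eisenstein series, and
comparison of the first two coefficients gives
\begin{align*}
a\,qt'/t&=1-\sum_{l\geq1}e_lq^l,\\
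e_l&:=9\sum_{d\mid l}d^2\big(\chi(d)+3\chi(l/d)\big).
\end{align*}
The first values are
$$\begin{array}{c|rrrrrrrr}
l&1&2&3&4&5&6&7&8\\\hline
a_l&6&0&6&6&0&0&12&0\\
e_l&36&54&252&468&432&702&1800&918
\end{array}$$
Let $n=6i+\rho$ and $Q_{i,\rho}=(q/t)^ia^{-n-1}=\sum_kp_kq^k$, with $p_k=0$ for
$k<0$. Taking the logarithmic derivative and multiplying by $a$ yields $p_0=1$
and
\begin{equation}\label{rec}
\begin{aligned}
k\,p_k&=\sum_{l\geq1}b_l(k)\,p_{k-l},\\
b_l(k)&:=i\,e_l-a_l(nl+k-i).
\end{aligned}
\end{equation}
In particular $b_1(k)=6(i-\rho-k)$ and $b_2(k)=54i$.

\begin{lemma}\label{brackets}
Let $0\leq\rho\leq\frac{11}{30}i$ and $0\leq k\leq i$. Then
$$12\,l^2\leq b_l(k)/i\leq e_l\leq38\,l^2\qquad(l\geq2).$$
Moreover $b_3(k)\geq137i$ and $b_4(k)\geq315i$.
\end{lemma}

\bew
We have $e_l-6.37\,l\,a_l\leq b_l(k)/i\leq e_l$, so the table above settles
$l\leq8$. For $l=3^vl'$ with $3\nmid l'$,
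$$e_l=9l^2\big(3+9^{-v}\chi(l')\big)\sum_{d\mid l'}\chi(d)d^{-2}.$$
The last sum is multiplicative in $l'$. It is at least
$\prod_{p\equiv2}(1-p^{-2})>0.69$ and at most
$\prod_{p\equiv1}(1-p^{-2})^{-1}<1.05$, where $p$ runs through the primes in
these classes modulo $3$. Hence $12l^2\leq e_l\leq38l^2$, and we are done if
$a_l=0$. Otherwise $\chi(l')=1$, so $e_l\geq18.6\,l^2$, and it suffices to see
that $a_l\leq l$ for $l\geq9$. This follows from $a_9=6$, $a_{10}=a_{11}=0$,
from $a_l\leq12$ for $l<49$, and from $a_l\leq6\sqrt l$.
\eb

\begin{lemma}\label{large}
Let $\rho\geq0$. Assume that $i\geq3$ and $\rho\leq1$, or that $i\geq30$ and
$\rho\leq\frac i3+1$. Then $c_i(6i+\rho)<0$.
\end{lemma}

\bew
Lemma \ref{brackets} applies in both cases. By Remark \ref{monotone} it is
enough to prove $p_k>0$ for $k<i$, which we do by induction. We have
$p_1=6(i-\rho-1)>0$. For $2\leq k\leq i-\rho$ all $b_l(k)$ are nonnegative and
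$b_2(k)>0$, so $p_k>0$. This finishes the first case.

In the second case let $i-\rho<k<i$. Put $y:=k+\rho-i$, so that $b_1(k)=-6y$ and
$1\leq y\leq\rho-1\leq i/3$. Let
$$\beta:=\frac{6y}{k-1}\leq\frac{6(\rho-1)}{i-2}\leq\frac{15}{7}.$$
From the equation \eqref{rec} for $k$ subtract $\beta$ times the equation for
$k-1$, and add $10$ times the equation for $k-2$. Then $p_{k-1}$ drops out, and
$kp_k=\sum_{l\geq2}C_lp_{k-l}$ with
\begin{align*}
C_2&=54i+6\beta(y-1)-10(k-2),\\
C_3&=b_3(k)-54i\beta-60(y-2),\\
C_l&=b_l(k)-\beta b_{l-1}(k-1)+10b_{l-2}(k-2)\quad(l\geq4).
\end{align*}
Clearly $C_2>0$, and $C_3\geq(137-116-20)i>0$. For $l\geq4$ it suffices that
$e_{l-1}\leq\frac{14}{3}b_{l-2}(k-2)/i$. For $l=4,5,6$ this follows from
$252=\frac{14}3\cdot54$, $468<\frac{14}3\cdot137$ and $432<\frac{14}3\cdot315$.
For $l\geq7$ it follows from $38(l-1)^2\leq56(l-2)^2$. So $p_k>0$.
\eb

\subsection{Small values of $i$.}

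For each row $(i,\rho,N)$ of Table \ref{positive} the recursion \eqref{rec}
gives positive integers $p_0,\ldots,p_N$. For example $(i,\rho)=(6,4)$ gives
$1,\,6,\,162,\,594,\,13011,\,20250$.

\begin{table}[bt]
\begin{center}
\begin{tabular}{rrr|r}
$i$&$\rho$&$N$&$p_N$\\\hline
2&0&1&6\\
4&2&3&398\\
6&4&5&20,250\\
8&5&7&9,152,880\\
10&7&9&716,373,792\\
12&9&11&21,002,475,420\\
14&10&13&$\approx2.1\cdot10^{13}$\\
16&11&17&$\approx2.5\cdot10^{17}$\\
20&11&27&$\approx3.7\cdot10^{27}$\\\hline
\end{tabular}
\end{center}
\caption{Series $Q_{i,\rho}$ with positive coefficients up to $q^N$}
\label{positive}
\end{table}

For even $i\leq14$ let $\rho(i)$ be the entry $\rho$ of the table. Put
$\rho(i):=11$ for even $i$ with $16\leq i\leq28$, and
$\rho(i):=\lfloor i/3\rfloor+1$ for even $i\geq30$. Remark \ref{monotone} and
Lemma \ref{large} now give the following.

\begin{cor}\label{negative}
If $i\geq2$ is even and $6i\leq n\leq6i+\rho(i)$, then $c_i(n)<0$.
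\end{cor}

\begin{IEEEproof}[Proof of Theorem \ref{bound}]
Let $i:=2\lfloor2n/25\rfloor+2$ and assume $\min(L)>i$. Then $i\leq m$ by
\eqref{sloane}, and $c_i(L)=c_i(n)$. From $i>4n/25$ we get $0\leq n-6i<i/4$.
Hence $n-6i\leq\rho(i)$, and $c_i(L)<0$ by Corollary \ref{negative}. But also
$m-i<\frac n6-\frac{4n}{25}=\frac{n}{150}$, so $c_i(L)\geq0$ by Lemma
\ref{alternate}. This is a contradiction.
\end{IEEEproof}

\section{The ranks $6m+1$.}

Here the first term of the shadow comes from a linear form on $V$, which
singles out a direction. On the other hand the layers of an extremal lattice
are spherical designs, as in \cite{BV}, and favour no direction.

\begin{theorem}\label{rank1}
An extremal unimodular Eisenstein lattice of rank $6m+1$ has rank $1$ or $13$.
\end{theorem}

\bew
Let $L$ be extremal of rank $n=6m+1>1$. Choose a unit vector $v\in V$ and
$\lambda\in\C$ with $\vartheta_1(z)=\lambda H(z,v)$, and a unit vector $v'$ with
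$H(v,v')=0$. Then
$$f(z):=|H(z,v)|^2-|H(z,v')|^2$$
is a harmonic quadratic form as in Lemma \ref{shadow}. The series
$\Theta_{L,f}$ is a modular form of weight $n+2$ for $\Gamma_1(3)$ that vanishes
to order at least $m+1$ at $\infty$. The dual of $L$ for the trace form is
$\sqrt{-3}^{\,-1}L$, so the Fricke involution maps $\Theta_{L,f}$ to a multiple
of itself. It therefore vanishes to the same order at the other cusp. Then
$\Theta_{L,f}/\Delta^{m+1}$ is a holomorphic modular form of weight $-3$, and
$\Theta_{L,f}=0$.

The coefficient of $w$ in Lemma \ref{shadow} now gives
$$0=\int_V|\vartheta_1|^2fe^{-\pi|z|^2}dz=|\lambda|^2\,\frac{2-1}{\pi^2}.$$
So $s_1=0$, and $c_m(n)=0$ by Lemma \ref{expansion}. But $c_1(7)=-42$, and
$c_m(6m+1)<0$ for $m\geq3$ by Lemma \ref{large}. Hence $m=2$.
\eb

\begin{rem}{\rm
Indeed $c_2(13)=0$, in agreement with the existence of an extremal lattice of
rank $13$. The values $c_1(7)=-42$ and $c_2(12)=-216$ explain the two gaps in
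Feit's classification.}
\end{rem}

\section{The ranks $6m$.}

If $r=0$, then \eqref{SAD} gives
\begin{equation}\label{s0}
|\vartheta(0)|^2=s_0=|c_m|\,D(0)^m .
\end{equation}
We show that $c_m$ behaves like a norm from $K$. For this we use the algebraic
form of the functional equation of the theta function.

\begin{theorem}\label{key}
(\cite[Theorem I.5.1]{FC}, \cite{MB})
For every $n$ there is a constant $\gamma_n>0$ with the following property. Let
$X$ be an abelian scheme of relative dimension $n$ over a ring $R\subseteq\C$.
Let $\LL$ be a symmetric relatively ample line bundle of degree one on $X$,
rigidified along the zero section. Then the invertible $R$-module
$$H^0(X,\LL)^{\otimes8}\otimes H^0(X,\Omega^n_{X/R})^{\otimes4}$$
has a generator of norm $\gamma_n$.
\end{theorem}

The norms here are the $L^2$-norms on $X(\C)$. For $\LL$ one uses the Haar
measure of volume $1$ and the metric with translation invariant curvature that
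is compatible with the rigidification.

\begin{theorem}\label{norm}
Let $L$ be a unimodular Eisenstein lattice of rank $6m$ with $c_m(L)\neq0$.
Then every prime $p\geq5$ with $p\equiv2\pmod3$ occurs in $c_m(L)$ with even
exponent.
\end{theorem}

\bew
Let $R:=\OO[1/6]$, a principal ideal domain, and let $E$ be the elliptic curve
$y^2=x^3+1$ over $R$. It has complex multiplication by $\OO$, and
$E(\C)\cong\C/\OO$. A basis of $L$ identifies $V/L$ with $X(\C)$ for $X:=E^n$.

Every integral Hermitian form on $L$ is a $\Z$-linear combination of forms
$\ell\overline{\ell}$ with $\OO$-linear maps $\ell:L\to\OO$. Indeed it suffices
to take $\ell=z_j$, $z_j+z_k$ and $z_j+\omega z_k$. Write
$h=\sum_\ell m_\ell\,\ell\overline{\ell}$. Each $\ell$ defines a homomorphism
$X\to E$. Let $\LL_0$ be the line bundle of the zero section of $E$. Then
$$\LL:=\bigotimes_\ell\ell^*\LL_0^{\otimes m_\ell}$$
is a symmetric line bundle on $X$, which we rigidify. In the proof of Lemma
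\ref{expansion} we saw that the divisor of $\vartheta$ for the lattice $\OO$ is
the origin. So the complex fibre of $\LL_0$ has the data $(H,\varepsilon)$ of
$\OO$. These data are additive in $h$, so the complex fibre of $\LL$ has the
data $(H,\varepsilon)$ of $L$. In particular $\LL$ is relatively ample of
degree one.

Let $s$ generate $H^0(X,\LL)$, and let $\sigma\in R$ be its value on the zero
section. Over $\C$ the section $s$ is a multiple of $\vartheta$, so
$|\vartheta(0)|^2=|\sigma|^2/\|s\|^2$. The scheme $X$ does not depend on $L$.
Hence Theorem \ref{key} gives $\|s\|^8=\gamma|\eta|$, where $\eta\in R^*$ and
$\gamma$ depends only on $n$.

Apply the same to the orthogonal sum of $m$ copies of $K_{12}$, for which
$c_m=(-36)^m$. Call the resulting elements $\sigma_0$ and $\eta_0$. By
\eqref{s0}
$$\Big(\frac{c_m(L)}{36^m}\Big)^8=
N_{K/\Q}(\sigma/\sigma_0)^8\,N_{K/\Q}(\eta_0/\eta).$$
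The last factor involves only the primes $2$ and $3$. Since $p$ is inert in
$K$, it occurs in $N_{K/\Q}(\sigma/\sigma_0)$ with even exponent.
\eb

\begin{cor}\label{r18}
There is no extremal unimodular Eisenstein lattice of rank $18$ or $42$.
\end{cor}

\bew
For $(i,\rho)=(3,0)$ the recursion \eqref{rec} gives $1,\,12,\,117$. For
$(i,\rho)=(7,0)$ it gives
$$1,\ 36,\ 729,\ 10712,\ 126900,\ 1280124,\ 11380406 .$$
By \eqref{lagrange} we obtain
$$c_3(18)=-2^5\cdot3^3\cdot5,\qquad c_7(42)=-2^8\cdot3^8\cdot11\cdot23 .$$
Apply Theorem \ref{norm} with $p=5$ and $p=11$.
\eb

Rank $30$ passes this test, since $c_5(30)=-2^4\cdot3^6\cdot109$ and
$109\equiv1\pmod3$.

\section{The remaining ranks.}\label{rest}

\begin{table}[bt]
\begin{center}
\begin{tabular}{rr|r|r|r}
$n$&$m$&$7m-r$&$c_{m-1}(n)$ is below&$-c_m(n)$ is above\\\hline
54&9&63&$6\cdot10^{7}$&$1.4\cdot10^{11}$\\
68&11&75&$4\cdot10^{10}$&$10^{13}$\\
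69&11&74&$1.6\cdot10^{11}$&$10^{13}$\\
82&13&87&$1.1\cdot10^{13}$&$1.2\cdot10^{15}$\\
95&15&100&$4\cdot10^{14}$&$10^{17}$\\\hline
\end{tabular}
\end{center}
\caption{Ranks that violate Corollary \ref{top}(b)}
\label{second}
\end{table}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Let $L$ be extremal of rank $n$, so that $c_i(L)=c_i(n)$ for all $i\leq m$. Let
$i$ be the even one of the two numbers $m$ and $m-1$. Then $0\leq n-6i\leq11$,
and $c_i(n)\geq0$ by Corollary \ref{top}. If $i\geq2$, Corollary \ref{negative}
forces $n-6i>\rho(i)$. This excludes the ranks
$$12,\ \ 24\mbox{--}26,\ \ 36\mbox{--}40,\ \ 48\mbox{--}53,\ \
60\mbox{--}67,\ \ 72\mbox{--}81,\ \ 84\mbox{--}94$$
and, since $\rho(i)\geq11$ for $i\geq16$, all $n\geq96$. Theorem \ref{rank1}
removes $7$, $19$, $31$, $43$ and $55$. Corollary \ref{r18} removes $18$ and
$42$. For $n=54,68,69,82,95$ the formulas \eqref{lagrange} and \eqref{rec} give
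the bounds in Table \ref{second}. In each row $3780\,c_{m-1}<(7m-r)|c_m|$,
contrary to Corollary \ref{top}(b). What is left is the list in the theorem.
\end{IEEEproof}

\section{Automorphisms of order three.}\label{auto}

An even unimodular $\Z$-lattice $\Lambda$ of dimension $24k$ is extremal if its
minimum is $2k+2$. The reduction to an Eisenstein lattice in the next proof is
the standard one (cf.\ \cite{Nebe}). Combined with \eqref{sloane} it gives
$z\geq6k$, and our theorems give the rest.

\begin{theorem}\label{order3}
Let $\Lambda$ be an extremal even unimodular lattice of dimension $24k$. Let
$g$ be an automorphism of order $3$ whose fixed space has codimension $2z$. Then
$$z\geq\max\big(6k,\ \tfrac{25}{2}\lfloor k/2\rfloor\big).$$
If $z\leq6k+5$, then $z$ is one of the ranks listed in Theorem \ref{main}. In
particular the fixed space has dimension at most $32$ if $\dim\Lambda=72$, and
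at most $42$ if $\dim\Lambda=96$.
\end{theorem}

\bew
Let $M:=\{x\in\Lambda\mid(1+g+g^2)x=0\}$. With $\omega$ acting as $g$, this is an
$\OO$-module of rank $z$. It carries a Hermitian form $h$ whose trace form is
the inner product of $\Lambda$, so $h(x,x)=(x,x)/2\in\Z$. Put
$\theta:=\sqrt{-3}$. The dual of $M$ as a $\Z$-lattice is $\theta^{-1}M^*$.
Since $\Lambda$ is unimodular, this dual is the orthogonal projection of
$\Lambda$ to $M\otimes\R$, and $1-g$ maps it into $M$. Hence
$$M^*\subseteq M\subseteq\theta^{-1}M^* .$$
Reducing $\theta h$ modulo $\theta$ gives a nondegenerate bilinear form on the
$\F_3$-space $M/M^*$. It is alternating because $h(x,x)\in\Z$. The preimage in
$M$ of a maximal isotropic subspace is then a unimodular Eisenstein lattice $L$
of rank $z$ with $\min(L)\geq k+1$.

Now \eqref{sloane} gives $z\geq6k$, and Theorem \ref{bound} gives
$\lfloor2z/25\rfloor\geq\lfloor k/2\rfloor$. If $z\leq6k+5$, then $L$ is
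extremal and Theorem \ref{main} applies. For $k=3$ this yields $z\geq20$, and
for $k=4$ it yields $z\geq27$.
\eb

\end{document}
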